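# Contact 3-manifolds in the standard 5-sphere, by surgery along discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of the three Etnyre–Furukawa theorems on embedding contact 3-manifolds in $(S^5,\xi_{std})$. It needs no assumption on torsion or overtwistedness, and shows that a closed contact 3-manifold embeds if and only if its first Chern class vanishes. The only construction used is contact $(\pm1)$-surgery on knots of rotation number zero, carried out inside $S^5$.

## 1. Results

Our 3-manifolds are closed, connected and oriented, and contact structures are positive and co-oriented. A *contact embedding* of $(M,\xi)$ in $S^5$ pulls the standard contact form back to a contact form for $\xi$. Isotopy means smooth isotopy of oriented submanifolds. For $M=S^3$ this is the same as isotopy of embeddings, since $\mathrm{Diff}^+(S^3)$ is connected [Ce].

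**Previous work.** Kasuya [Ks] showed that $c_1(\xi)=0$ is necessary for a contact embedding in $S^5$. The main results of Etnyre and Furukawa [EF, Theorems 1.10, 1.14, 1.15] are the following.

1. Every contact structure on $S^3$ embeds in the standard isotopy class, and in each of infinitely many other classes.
2. If $H_1(M)$ has no 2-torsion, an overtwisted $(M,\xi)$ embeds if and only if $c_1(\xi)=0$.
3. The same criterion holds for all contact structures on $S^1\times S^2$, on $T^3$, and on $L(p,q)$ with $p$ odd or $q\in\{1,p-1\}$.

Pancholi and Pandit [PP], using (2), removed its overtwistedness hypothesis. Lazarev [La] gave another approach to codimension two embeddings, through Weinstein cobordisms. The strongest known result is the existence $h$-principle for codimension two contact embeddings of Casals, Pancholi and Presas [CPP]; see also Honda and Huang [HH]. Combined with obstruction theory as in [Ks], it gives the criterion $c_1=0$ for every $M$.

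We prove the following without using any of these results.

**Theorem.**

**(a)** *Let $(M,\xi)$ be a contact submanifold of $(S^5,\xi_{std})$. Let $\xi'$ be a contact structure on $M$ that is homotopic to $\xi$ over the 2-skeleton. Then $M$ is isotopic to a contact submanifold contactomorphic to $(M,\xi')$.*

**(b)** *A contact 3-manifold $(M,\xi)$ embeds in $(S^5,\xi_{std})$ if and only if $c_1(\xi)=0$.*

**(c)** *There are infinitely many isotopy classes of embeddings $S^3\to S^5$, including the standard one, each of which contains a contact embedding of every contact structure on $S^3$.*

Part (c) is (1), and part (b) contains (2) and (3).

**What is new.** The contribution is the proof. We realise surgeries of rotation number zero along arbitrary smooth discs (Proposition 2). We then observe that an overtwisted summand can be both added and removed by such a surgery on a 0-framed Hopf link, and that this can be done without changing the isotopy class in $S^5$.

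Unlike [EF], we use no branched covers, braided embeddings, open books or transverse knot theory. We also need no classification of tight structures, no Lisca–Matić theorem and no case analysis. Unlike [CPP] and [HH], we use no Legendrian Whitney trick, no $h$-principle for isocontact maps and no convex hypersurface theory. Our inputs are the textbook facts of §2.

**Borrowed ideas.** Ambient Weinstein surgery and anti-surgery of contact submanifolds appear in Avdek [Av]; we prove the version we need. Adding an overtwisted summand and later removing it by surgery is a device from [EH, DGS]. Embedding 3-manifolds smoothly in $S^5$ by means of even surgery diagrams is classical.

## 2. Standard facts

We use the neighbourhood theorems for contact and Legendrian submanifolds [Ge, §2.5], the elementary properties of $\mathrm{tb}$ and $\mathrm{rot}$, and the following facts.

**(F1) Contact surgery** [We, Go, DGS]. A Weinstein 2-handle is modelled on $(\mathbb R^2_q\times\mathbb R^2_p,\ dq\wedge dp)$ with Liouville field $-q\,\partial_q+2p\,\partial_p$. Passing from its lower to its upper boundary is contact $(-1)$-surgery on the attaching circle. Passing from its upper to its lower boundary is contact $(+1)$-surgery on the belt circle. Contact $(\pm1)$-surgery has smooth framing $\mathrm{tb}\pm1$. If a core or co-core with boundary $K$ is capped off by a Seifert surface of $K$, then $c_1$ of the cobordism takes the value $\pm\mathrm{rot}(K)$ on it.

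**(F2) Plane fields** [Go; DGS, §§2–3]. Two plane fields on $M$ are homotopic over the 2-skeleton exactly when they induce the same spin$^c$ structure. The group $\mathbb Z$ acts transitively on the homotopy classes with a given spin$^c$ structure, and connected sum with $(S^3,\zeta)$ acts as $d_3(\zeta)+\frac12$. For a contact $(\pm1)$-surgery diagram of $\zeta$ in $(S^3,\xi_{std})$ with all rotation numbers zero,
$$d_3(\zeta)=-\tfrac14\bigl(3\sigma(X)+2\chi(X)\bigr)+n_+ .$$
Here $X$ is the 4-manifold of the diagram and $n_+$ is the number of $(+1)$-surgeries.

**(F3) Eliashberg's theorem** [El]. Overtwisted contact structures on $M$ that are homotopic as plane fields are isotopic.

**(F4) Legendrian discs** (Gromov, Duchamp; see [EM, Ch. 16]). Let $f$ map a 2-disc $\Delta$ to a contact 5-manifold $(U,\eta)$, and suppose $f$ is a Legendrian embedding near $\partial\Delta$. If $df$ extends from there to a bundle injection $T\Delta\to f^*\eta$ with Lagrangian image, then some Legendrian immersion of $\Delta$ agrees with $f$ near $\partial\Delta$. A generic Legendrian perturbation removes its double points.

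**(F5) Discs in the 5-ball are unknotted** (Haefliger; see [Bu]). Two properly embedded 2-discs in $D^5$ that agree near the boundary are isotopic relative to a neighbourhood of the boundary.

**(F6) Even surgery diagrams** [Kp; GS, §5.7]. Every spin 3-manifold is the spin boundary of a 4-ball with 2-handles attached along an evenly framed link.

## 3. Surgery inside the 5-sphere

Let $M\subset S^5$ be a 3-manifold. Let $\Delta$ be an embedded disc with $\Delta\cap M=\partial\Delta=K$, nowhere tangent to $M$. A *handle on $\Delta$* is an embedded $D^2\times D^2$ with core $D^2\times0=\Delta$ that meets $M$ exactly in $S^1\times D^2$. It determines a framing of $K$ in $M$. *Ambient surgery along $\Delta$* replaces $S^1\times D^2$ by $D^2\times S^1$ and rounds the corner. The same definitions apply to several disjoint discs.

**Lemma 1.** *Up to isotopy, an ambient surgery depends only on the discs and the framings.*

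*Proof.* By uniqueness of tubular neighbourhoods, a handle is isotopic, through handles on $\Delta$, to a thin disc bundle in a plane subbundle $E$ of the normal bundle $\Delta\times\mathbb R^3$. The restriction $E|_K$ is the normal bundle of $K$ in $M$. So $E$ is given by a map $\Delta\to S^2$ with prescribed boundary values.

Two such maps glue to a map $S^2\to S^2$, of degree $d$ say. The two framings differ by the Euler number of the pull-back of $TS^2$, which is $2d$. If the framings agree, then $d=0$. The subbundles are then homotopic relative to $K$, and the handles are isotopic. ∎

Now let $(M,\xi)$ be a contact submanifold of $S^5$. Let $L=K_1\cup\dots\cup K_m$ be a Legendrian link in an open ball $B\subset M$. The ball may be overtwisted. The invariants $\mathrm{tb}$ and $\mathrm{rot}$ are computed in $B$.

Choose a contact form $\alpha$ for $\xi$ that equals $dz-y\,d\theta$ in standard coordinates near each $K_i=\{y=z=0\}$. The normal bundle of $M$ is trivial, because its Euler class is restricted from $H^2(S^5)=0$. Hence $M$ has a neighbourhood
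$$N=M\times(-\varepsilon,\varepsilon)^2_{t,s},\qquad \xi_{std}=\ker(\alpha-s\,dt).$$
Put $Q=B\times(-\varepsilon,\varepsilon)^2$. Call disjoint embedded discs $\Delta_i\subset Q$ *admissible* if

- $\Delta_i\cap M=\partial\Delta_i=K_i$, and
- near its boundary, $\Delta_i$ equals $K_i\times\{s=0,\ t\ge0\}$ or $K_i\times\{s=0,\ t\le0\}$.

Admissible discs exist by general position, since $Q\cap\{t>0\}$ is a contractible 5-manifold.

**Proposition 2.** *Suppose $\mathrm{rot}(K_i)=0$ for all $i$. Choose any admissible discs $\Delta_i$ and any contact surgery coefficients $\pm1$ on $L$. Then the surgered contact manifold has a contact embedding in $S^5$. Its image is isotopic to the ambient surgery along the $\Delta_i$ with framings $\mathrm{tb}(K_i)\pm1$.*

*Proof.* The construction takes place in small disjoint neighbourhoods of the discs, so consider one disc $\Delta$ with boundary $K$. By the symmetry $(t,s)\mapsto(-t,-s)$ we may assume that its collar lies in $\{t\ge0\}$. This collar is already Legendrian.

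*Step 1: make the disc Legendrian.* Along $B$ we have $\xi_{std}=\xi\oplus\langle\partial_t,\partial_s\rangle$. Choose a compatible complex structure that respects this splitting. A trivialisation of $\xi|_B$, together with $\partial_t$, gives a unitary trivialisation of $\xi_{std}$ over $B$, and hence over $Q$.

An orthonormal frame of $T\Delta$ restricts along $K$ to a unitary frame of $\xi_{std}$, that is, to a loop in $U(2)$. It differs from the normalised frame $(\partial_\theta,\partial_t)$ by a loop in $O(2)$. Its determinant therefore has winding number $\mathrm{rot}(K)=0$. Since $\det$ is an isomorphism on $\pi_1U(2)$, the unitary frame extends over $\Delta$. This gives the bundle injection required in (F4).

Let $\Delta_0$ be $\Delta$ with a very thin collar removed. Let $U\cong\Delta_0\times D^3$ be a thin tubular neighbourhood of $\Delta_0$, disjoint from $M$, with $U\cap\Delta=\Delta_0$. Applying (F4) in the interior of $U$, replace $\Delta_0$ by an embedded Legendrian disc in $U$ that agrees with it near the boundary. This turns $\Delta$ into a Legendrian disc $D$. By (F5), an ambient isotopy supported in $U$ carries $D$ to $\Delta$. It thus suffices to do the surgery along $D$.

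*Step 2: choose coordinates.* Extend the collar of $D$ slightly into $\{t<0\}$. Parametrise the extended disc by $q\in\mathbb R^2$, so that $D=\{|q|\le1\}$ and $q=e^{-t}(\cos\theta,\sin\theta)$ near $K$. Near $K$ define $p\in\mathbb R^2$ by $p\,dq=y\,d\theta+s\,dt$. Then $s=-q\cdot p$, and
$$\xi_{std}=\ker(dz-p\,dq),\qquad D=\{|q|\le1,\ p=0,\ z=0\},\qquad M=\{|q|=1,\ q\cdot p=0\}.\tag{1}$$

These coordinates extend to a neighbourhood of all of $D$, with (1) still valid. This is the relative form of the Legendrian neighbourhood theorem, and we recall the argument. For a positive function $h(q)$, the map
$$\mu_h(q,p,z)=(q,\ hp+z\,\nabla h,\ hz)$$
multiplies $dz-p\,dq$ by $h$. Take any standard chart around the extended disc. Near $K$ it differs from ours by a contact germ $g$ that preserves the co-orientation and fixes the zero section pointwise. Conjugate $g$ by the dilations $(q,p,z)\mapsto(q,rp,rz)$ and let $r\to0$. This deforms $g$ to a fibrewise linear contact germ, which must be some $\mu_h$. Now deform $h$ to $1$.

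We have joined $g$ to the identity through contact germs that fix the zero section. Cutting off the contact Hamiltonians of this path gives an isotopy that still fixes the zero section. It corrects the standard chart so that it agrees with ours near $K$.

*Step 3: write down the handle.* Put $c=-1$ for a $(-1)$-surgery and $c=2$ for a $(+1)$-surgery. Change coordinates by $\mu_h$ with $h=e^{|q|^2/(2c)}$. This preserves $\xi_{std}$ and $D$. Since $\nabla h=hq/c$, it turns $M$ into $\{|q|=1,\ z=c\,q\cdot p\}$.

So, near $D$, the manifold $M$ is the subset $\{|q|=1\}$ of the hypersurface
$$V=\{z=c\,q\cdot p\}.$$
In the coordinates $(q,p)$ on $V$, the contact form restricts to
$$\lambda=c\,q\,dp+(c-1)\,p\,dq .$$
We have $d\lambda=dq\wedge dp$, and the Liouville field is
$$v=c\,q\,\partial_q+(1-c)\,p\,\partial_p .$$

For small $\delta$, the set $\{|q|\le1,\ |p|\le\delta\}\subset V$ is a handle on $D$. Let $M'$ be the resulting ambient surgery, with the corner rounded inside $V$ as follows. Take a smooth curve in the $(|q|,|p|)$-quadrant that starts along $\{|p|=\delta\}$, ends along $\{|q|=1\}$, and has both coordinates non-decreasing. The new part of $M'$ is its preimage in $V$.

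The field $v$ projects to $(c|q|,(1-c)|p|)$, and $c$ and $1-c$ have opposite signs. So $v$ is transverse to the new part of $M'$, and $\lambda$ restricts to a contact form there. Thus $M'$ is a contact submanifold of $S^5$.

If $c=-1$, the region of $V$ between $M$ and $M'$ is the model Weinstein handle, with lower boundary in $M$ and attaching circle $K$. If $c=2$, the substitution $(q,p)\mapsto(p,-q)$ gives the same model, now with upper boundary in $M$ and belt circle $K$. By (F1), $M'$ is the contact $(-1)$-surgery on $K$ in the first case and the contact $(+1)$-surgery in the second. ∎

## 4. Hopf links, and the proof of (a)

Let $\Lambda=\Lambda_1\cup\Lambda_2\subset(S^3,\xi_{std})$ consist of the Legendrian unknot with $\mathrm{tb}=-1$, $\mathrm{rot}=0$ and its Legendrian push-off. Contact $(+1)$-surgery on both components is smoothly 0-surgery on a Hopf link. So it yields a contact structure $\zeta$ on $S^3$. By (F2), with $\sigma=0$, $\chi=3$ and $n_+=2$,
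$$d_3(\zeta)=\tfrac12 .$$
By (F1), there is a Weinstein cobordism $W$ from $(S^3,\zeta)$ to $(S^3,\xi_{std})$ whose belt circles form $\Lambda$. Let $\Lambda^*\subset(S^3,\zeta)$ be its attaching link.

**Lemma 3.** *$\Lambda^*$ is a Hopf link whose components have $\mathrm{tb}=1$ and $\mathrm{rot}=0$. The structure $\zeta$ is overtwisted.*

*Proof.* The links $\Lambda$ and $\Lambda^*$ have the same exterior $T^2\times I$, so $\Lambda^*$ is a Hopf link. The surgery slope of $\Lambda_1^*$ is the meridian of $\Lambda_1$. This curve is parallel to the 0-longitude of $\Lambda_2$, which is the meridian of $\Lambda_2^*$. So the surgery framing $\mathrm{tb}(\Lambda_1^*)-1$ is zero. The same holds for $\Lambda_2^*$.

The capped co-cores form a basis of $H_2(W)$, and $c_1(W)$ vanishes on them because $\mathrm{rot}(\Lambda_i)=0$. Evaluating $c_1(W)$ on the capped cores now gives $\mathrm{rot}(\Lambda_i^*)=0$.

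Finally, a stabilisation of $\Lambda_1^*$ is a Legendrian unknot with $\mathrm{tb}=0$, so $\zeta$ is overtwisted. ∎

**Lemma 4.** *If $L\subset B$ is a Hopf link, there are admissible discs for which the 0-framed ambient surgery is isotopic to $M$.*

*Proof.* Work in the 4-manifold $Y=\{s=0\}=M\times(-\varepsilon,\varepsilon)$. Each component of $L$ bounds a disc in $B$. Push the interior of one disc into $\{t>0\}$ and that of the other into $\{t<0\}$. This gives admissible discs $\Delta_\pm\subset Y$. Their tubular neighbourhoods $T_\pm$ in $Y$ are 0-framed handles.

Choose a level $t_0<0$ below $T_-$, and let $C$ be the closure of
$$\bigl((M\times[t_0,0])\setminus T_-\bigr)\cup T_+ .$$
This is a cobordism in $Y$ from $M\times\{t_0\}$ to the ambient surgery $M'$. Removing $T_-$ amounts to attaching a 1-handle, as in the dotted circle notation [GS, §5.4]. The 2-handle $T_+$ runs over it geometrically once, so the two cancel. Hence $C$ is a product, and $M'$ is isotopic to $M\times\{t_0\}$ and so to $M$. ∎

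**Proof of (a).** Call a contact structure $\eta$ on $M$ *realised* if some contact submanifold isotopic to $M$ is contactomorphic to $(M,\eta)$.

Contact $(+1)$-surgery on a copy of $\Lambda$ in a Darboux ball turns $\eta$ into $\eta\#\zeta$. Contact $(-1)$-surgery on the copy of $\Lambda^*$ in the second summand turns $\eta\#\zeta$ back into $\eta$. Both are 0-framed surgeries on a Hopf link in a ball, with rotation numbers zero. Proposition 2 and Lemmas 1 and 4 therefore give
$$\eta\text{ is realised}\iff\eta\#\zeta\text{ is realised}.\tag{2}$$

Since $d_3(\zeta)=\frac12$, connected sum with $\zeta$ acts as $1\in\mathbb Z$ in (F2). So there are $k,l\ge1$ such that $\xi\#k\zeta$ and $\xi'\#l\zeta$ are homotopic. Both are overtwisted, so they are isotopic by (F3). As $\xi$ is realised, (2) shows that $\xi'$ is realised. ∎

Apply (a) to the standard $S^3\subset S^5$. Since $S^3$ has only one spin$^c$ structure, **every contact structure on $S^3$ embeds in the standard isotopy class.**

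## 5. Proof of (b)

Necessity is Kasuya's argument. If $(M,\xi)$ embeds, its normal bundle is trivial, so $\xi_{std}|_M\cong\xi\oplus\mathbb C$. Thus $c_1(\xi)$ is restricted from $H^2(S^5)=0$.

Conversely, suppose $c_1(\xi)=0$. The spin$^c$ structure of $\xi$ has trivial determinant line, so it is induced by a spin structure $\mathfrak s$. By (F6), $(M,\mathfrak s)$ is the spin boundary of a manifold $X$ obtained from $B^4$ by attaching 2-handles along a link $L=\bigcup K_i$ with even framings $n_i$.

Make $L$ Legendrian in $(S^3,\xi_{std})$, and stabilise until $\mathrm{rot}(K_i)=0$ and $\mathrm{tb}(K_i)\le n_i+1$. Since $\mathrm{tb}+\mathrm{rot}$ is odd, the difference $n_i+1-\mathrm{tb}(K_i)$ is even. Taking the connected sum of $K_i$ with the unknot $\Lambda_1^*\subset(S^3,\zeta)$ preserves the smooth link type and the rotation numbers. It raises $\mathrm{tb}(K_i)$ by $\mathrm{tb}(\Lambda_1^*)+1=2$. After finitely many such sums, $L$ is Legendrian for some contact structure on $S^3$, with
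$$\mathrm{rot}(K_i)=0,\qquad \mathrm{tb}(K_i)=n_i+1 .$$

This contact $S^3$ embeds in $S^5$ by §4, and $L$ lies in a ball. By Proposition 2, the contact $(-1)$-surgery on $L$ also embeds. It is $M$ with some contact structure $\xi_0$.

The surgery cobordism $X\setminus\operatorname{int}B^4$ is simply connected, so its spin$^c$ structures are determined by the values of $c_1$ on $H_2$. For the Weinstein structure these values vanish, by (F1). Its spin$^c$ structure is therefore the one induced by the spin structure of $X$. Restricting to $M$, we see that the spin$^c$ structure of $\xi_0$ is induced by $\mathfrak s$, as is that of $\xi$. By (F2) and part (a), $(M,\xi)$ embeds. ∎

## 6. Proof of (c)

The standard class was treated in §4. By (a), it remains to find infinitely many pairwise non-isotopic contact submanifolds diffeomorphic to $S^3$. We use the same Hopf link with different discs.

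Let $M$ be the standard $S^3\subset S^5$, and let $L=\Lambda$. The oriented normal framing of $M$ is unique up to homotopy. So, after shrinking $\varepsilon$, the sphere $M$ bounds a 4-ball $P$ with $P\cap N=\{s=0,\ t\le0\}$. Choose admissible discs $\Delta_1,\Delta_2$ with interiors in $\{t>0\}$.

By Proposition 2, the 0-framed ambient surgery $\Sigma\cong S^3$ along these discs is isotopic to a contact submanifold. Take the handles to be thin, and products near $M$. Then $\Sigma$ bounds the hypersurface $F$ formed by $P$ and the two handles.

Capping $\Delta_i$ off in $P$ gives a basis $S_1,S_2$ of $H_2(F)$. Let $A=(\operatorname{lk}(S_i^+,S_j))$ be the Seifert matrix, where $+$ denotes the positive push-off from $F$. Up to sign, $A+A^T$ is the intersection matrix of $F$, which is the linking matrix of the 0-framed Hopf link. With suitable orientations, therefore,
$$A=\begin{pmatrix}0&a\\1-a&0\end{pmatrix}\qquad\text{for some }a\in\mathbb Z .$$
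Tubing $\Delta_2$ to a small meridian 2-sphere of $\Delta_1$, inside $Q\cap\{t>0\}$, keeps the discs admissible. It changes $a$ by $+1$ or $-1$, according to the orientation of that sphere. So every $a$ occurs.

The matrix $\tau A+A^T$ presents $H_2$ of the infinite cyclic cover of $S^5\setminus\Sigma$ over $\mathbb Z[\tau^{\pm1}]$ [Le]. Its determinant is the Alexander polynomial
$$-(a\tau+1-a)\bigl((1-a)\tau+a\bigr),$$
which is an isotopy invariant of $\Sigma$ up to units. Its absolute value at $\tau=-1$ is $(2a-1)^2$. Hence $a=1,2,3,\dots$ give pairwise non-isotopic spheres. ∎

## References

- [Av] R. Avdek, *Stabilization of divisors in high-dimensional contact manifolds*, arXiv:2311.00435.
- [Bu] R. Budney, *A family of embedding spaces*, Geom. Topol. Monogr. 13 (2008); arXiv:math/0605069.
- [CPP] R. Casals, D. Pancholi, F. Presas, *The Legendrian Whitney trick*, Geom. Topol. 25 (2021); arXiv:1908.04828.
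- [Ce] J. Cerf, *Sur les difféomorphismes de la sphère de dimension trois* ($\Gamma_4=0$), Lecture Notes in Math. 53, Springer, 1968.
- [DGS] F. Ding, H. Geiges, A. Stipsicz, *Surgery diagrams for contact 3-manifolds*, Turkish J. Math. 28 (2004); arXiv:math/0307237.
- [El] Y. Eliashberg, *Classification of overtwisted contact structures on 3-manifolds*, Invent. Math. 98 (1989).
- [EM] Y. Eliashberg, N. Mishachev, *Introduction to the h-Principle*, AMS, 2002.
- [EF] J. Etnyre, R. Furukawa, *Braided embeddings of contact 3-manifolds in the standard contact 5-sphere*, J. Topol. 10 (2017); arXiv:1510.03091.
- [EH] J. Etnyre, K. Honda, *On symplectic cobordisms*, Math. Ann. 323 (2002).
- [Ge] H. Geiges, *An Introduction to Contact Topology*, Cambridge Univ. Press, 2008.
- [Go] R. Gompf, *Handlebody construction of Stein surfaces*, Ann. of Math. 148 (1998).
- [GS] R. Gompf, A. Stipsicz, *4-Manifolds and Kirby Calculus*, AMS, 1999.
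- [HH] K. Honda, Y. Huang, *Convex hypersurface theory in contact topology*, arXiv:1907.06025.
- [Kp] S. Kaplan, *Constructing framed 4-manifolds with given almost framed boundaries*, Trans. Amer. Math. Soc. 254 (1979).
- [Ks] N. Kasuya, *An obstruction for existence of codimension two contact embeddings in a Darboux chart*, arXiv:1305.2423.
- [La] O. Lazarev, *Maximal contact and symplectic structures*, J. Topol. 13 (2020); arXiv:1810.11728.
- [Le] J. Levine, *Polynomial invariants of knots of codimension two*, Ann. of Math. 84 (1966).
- [PP] D. Pancholi, S. Pandit, *Iso-contact embeddings of manifolds in co-dimension 2*, arXiv:1808.04059.
- [We] A. Weinstein, *Contact surgery and symplectic handlebodies*, Hokkaido Math. J. 20 (1991).
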